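# An elementary proof of weak approximation for del Pezzo surfaces of degree one over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved weak approximation for degree 1 del Pezzo surfaces over the function field of a curve, assuming that they have a transversal model. We give a short algebraic proof that needs no such assumption and also covers degree 2. It applies one patching lemma twice, along a pencil of quadratic twists. The lemma is proved with Hensel's lemma, Weierstrass preparation and Riemann–Roch. No singular fibre is examined and no rational curve is constructed.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$, let $C$ be a smooth projective connected curve over $k$, and let $K=k(C)$. A *place* is a closed point $v\in C$, and $K_v$ is the completion of $K$ at $v$. A smooth $K$-variety $S$ satisfies *weak approximation* if $S(K)$ is dense in $\prod_{v\in\Sigma}S(K_v)$ for every finite set $\Sigma$ of places. On a proper model, this says that formal sections at finitely many places can be matched to any order by one global section.

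**Theorem.** *Every smooth del Pezzo surface of degree $1$ or $2$ over $K$ satisfies weak approximation.*

This contains Xu's theorem [Xu1, Theorem 1.4], which treats surfaces of degree 1 having a model transversal to the locus of singular sextics in $\mathbb P(1,1,2,3)$. It also contains the degree 2 analogue stated in [Xu1, Remark 1.5]. If the base curve is not projective, replace it by its smooth completion.

### Previous results

Hassett and Tschinkel [HT1] proved weak approximation for rationally connected varieties at places of good reduction and conjectured it at all places. It was proved at all places for:

- del Pezzo surfaces of degree at least 4, by Colliot-Thélène and Gille [CG];
- general families of degrees 3, 2 and 1, by Hassett–Tschinkel [HT2], Knecht [Kn] and Xu [Xu1] respectively;
- all smooth cubic surfaces (with $k=\mathbb C$), by Tian [Ti].

The strongest result we know is in a recent preprint of Wu [Wu, Theorem 1]. Building on analytic work of Du, Guo and Xie [DGX], it proves an approximation theorem that includes the whole conjecture for $k=\mathbb C$. Wu also reports that a preprint of Liu from October 2026 claims the conjecture over $\mathbb C$. A proof by Starr and Tian for separably rationally connected varieties is announced in [CT, Remark 2.3]. We know these last two works only through those reports.

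### What is new

The contribution is the proof. For $k=\mathbb C$ the statement is a special case of Wu's theorem.

Xu's proof uses the Graber–Harris–Starr theorem [GHS], the comb-smoothing theorems of [HT1, HT2, HT3], and the strong rational connectedness of smooth loci of log del Pezzo surfaces [Xu2]. It then resolves two types of singular fibre and constructs configurations of rational curves on their components. Wu's proof uses [GHS], rational curves with prescribed jets, simple connectivity of the fibres, a nonlinear $\bar\partial$-problem with Sobolev estimates, and GAGA.

Our proof uses none of these, and no earlier theorem on rational points or approximation on surfaces. Apart from textbook algebra and Riemann–Roch on $C$, it needs two classical facts about a del Pezzo surface $S$ of degree 1 or 2 [Ko, §III.3].

**(F1)** $S$ has a dense open subset $S^\circ\subset\mathbb A^3_K$ with equation $w^2=G(x,y)$, where $G$ has positive degree in $y$ and its leading coefficient in $y$ lies in $K^\times$.

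In degree 1 this is a chart of the sextic in $\mathbb P(1,1,2,3)$, and $G=y^3+f_4(x)y+f_6(x)$. In degree 2, $G$ is the branch quartic, in coordinates for which $y^4$ occurs.

**(F2)** For almost all $v$, the surface $S_{K_v}$ is covered by open sets isomorphic to open subsets of $\mathbb A^2_{K_v}$.

Indeed, $S_{\overline K}$ is a blow-up of $\mathbb P^2$ at distinct points, so it has such a cover. The cover is defined over a finite extension $L/K$. Since $k$ is algebraically closed, $L$ embeds over $K$ in $K_v$ whenever $v$ is unramified in $L$.

### The idea and its sources

Approximate the coordinates of the given local points by elements of $K$, ignoring the equation. The resulting triple satisfies $(1+\varepsilon)w^2=G(x,y)$ for some $\varepsilon\in K$ that is small on $\Sigma$. This is the member $\lambda=1$ of the pencil
$$(1+\lambda\varepsilon)\,w^2=G(x,y).$$
We deform the solution to generic $\lambda$, keeping its jets, and then let $\lambda$ tend to $0$. The limit is a $K$-point of $S$, but it may have lost the jets. However, $1+\lambda\varepsilon$ is a square at each place of $\Sigma$. So the limit point has *local* deformations inside $S$ that do have the right jets. Patching these gives a global deformation, and a suitable member of it is the point we want.

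Moving the branch points of a multisection until a section splits off is the idea of [GHS], and the pencil is an explicit instance of it. The patching lemma is an elementary counterpart of the local-global principle of Roth and Starr [RS, Theorem 1.6]. The rings and the successive approximation in its proof are borrowed from the field patching of Harbater, Hartmann and Krashen [HH, HHK]. No result of these papers is assumed.

## 2. The patching lemma

For each place $v$ fix a uniformizer $t_v\in K$, and put $O_v=k[[t_v]]\subset K_v$. Let $u$ be a new variable, and put
$$B=K\otimes_k k[[u]]\subset K[[u]],\qquad R_v=k[[t_v,u]]\subset K_v[[u]].$$
Thus $B$ consists of the series whose coefficients span a finite-dimensional $k$-subspace of $K$.

Let $A\subset K[[u]]$ and $A_v\subset K_v[[u]]$ be the localizations of $B$ and $R_v$ at the prime ideal $(u)$. They are discrete valuation rings with uniformizer $u$, and they contain their residue fields $K$ and $K_v$. Since $B\subset R_v[1/t_v]$, we have $A\subset A_v$. Their fraction fields are
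$$F=k((u))(C)\quad\subset\quad F_v=\operatorname{Frac}k[[t_v,u]].$$
Here and below, $k'(C)$ is the function field of $C$ over an extension $k'$ of $k$.

The field $F_v$ also embeds in $k((u))((t_v))$. We give $F_v$, and the $F_v$-points of varieties, the resulting **$t_v$-adic** topology. Reduction modulo $u$ is not continuous for this topology. For example, $u/(u+t_v^N)\in A_v$ reduces to $0$, but it agrees with $1$ to order $N$ in $t_v$. This is how a deformation can have jets different from those of its limit.

We use Hensel's lemma in the following form. If $D$ is a ring and $H\in D[[u]][Z]$ has $H(0)$ divisible by $u$ and $H'(0)$ a unit, then $H$ has a unique root in $uD[[u]]$.

**Lemma 1.** *A series $f\in K[[u]]$ lies in $A$ if and only if it lies in $A_v$ for all $v$ and in $R_v$ for almost all $v$.*

*Proof.* An element of $B$ lies in $R_v$ for almost all $v$. If it is nonzero modulo $u$, it is a unit of $R_v$ for almost all $v$. This proves necessity.

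Conversely, for each of the finitely many $v$ with $f\notin R_v$, apply Weierstrass preparation to a denominator of $f\in A_v$. This gives a monic polynomial $q_v\in k[[u]][t_v]\subset B$ with $q_vf\in R_v$. The product $q$ of these polynomials is a unit of $A$. The series $qf$ lies in $R_v[1/t_v]$ for all $v$ and in $R_v$ for almost all $v$. So all its coefficients lie in a single space $H^0(C,\mathcal O(D))$. This space is finite-dimensional, hence $qf\in B$. ∎

**Lemma 2 (patching).** *Let $Y$ be a smooth $A$-scheme of relative dimension $2$, and let $\bar p$ be a $K$-point of its closed fibre. Assume:*

*(a) for every $v$, the point $\bar p$ lifts to a point $p_v\in Y(A_v)$;*

*(b) for almost all $v$, the scheme $Y_{A_v}$ is covered by open sets isomorphic to open subschemes of $\mathbb A^2_{A_v}$.*

*Then for every finite set $\Sigma$ of places and all neighbourhoods $\Omega_v\subset Y(F_v)$ of $p_v$ $(v\in\Sigma)$, some $p\in Y(A)$ lies in every $\Omega_v$.*

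*Proof.* Lifts of $\bar p$ to local rings factor through every open neighbourhood of $\bar p$, so we may shrink $Y$. A smooth scheme is locally standard étale over an open subset of affine space [Mi, I.3.14 and I.3.24]. We may therefore assume that $Y$ is open in a hypersurface
$$P(X,Z)=0,\qquad X=(X_1,X_2),\quad P\in A[X,Z],$$
and that $P_Z=\partial P/\partial Z$ is invertible on $Y$. After a translation, $\bar p$ is the origin. Its lifts are then exactly the zeros of $P$ whose coordinates are divisible by $u$.

By Hensel's lemma, for each $\xi\in uK_v[[u]]^2$ there is a unique $\zeta(\xi)\in uK_v[[u]]$ with $P(\xi,\zeta(\xi))=0$. If $\xi\in uK[[u]]^2$, then $\zeta(\xi)$ lies in $K[[u]]$ and does not depend on $v$. We will choose such a $\xi$ so that Lemma 1 applies to the coordinates of $(\xi,\zeta(\xi))$.

Enlarge $\Sigma$ so that $P\in R_v[X,Z]$ and $P_Z(0,0)\in R_v^\times$ for $v\notin\Sigma$. Choose a place $\infty\notin\Sigma$ at which (b) holds, and fix an integer $N\ge1$.

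*Step 1: local families of lifts.* For each $v$ we define a map $\Phi_v:uR_v^2\to uA_v^2$, preserving congruences modulo powers of $u$, and a matrix $J_v\in \mathrm{GL}_2(K_v)$. For $a\in uR_v^2$, $b\in O_v^2$ and $j\ge 1$, they will satisfy
$$\zeta(\Phi_v(a))\in A_v,\tag{1}$$
$$\Phi_v(a+u^jb)\equiv\Phi_v(a)+u^jJ_vb \pmod{u^{j+1}}.\tag{2}$$

*Case $v\notin\Sigma\cup\{\infty\}$.* Take $\Phi_v(a)=a$ and $J_v=I$. Hensel's lemma in $R_v$ gives $\zeta(a)\in R_v$.

*Case $v\in\Sigma$.* Write $p_v=(\xi_v,\eta_v)$. Clear denominators by choosing $c\in A_v^\times$ such that
$$Q(X,Z)=c\,P(\xi_v+X,\eta_v+Z)$$
has all its coefficients in $t_v^NR_v$. Then $Q(0,0)=0$, and $d=Q_Z(0,0)\in t_v^NR_v$ is nonzero modulo $u$.

We rescale as in the usual Newton–Tougeron lemma. The polynomial $d^{-2}Q(d^2X,dZ)$ has coefficients in $R_v$, its constant term is $0$, and the monomial $Z$ has coefficient $1$. By Hensel's lemma, for $X=a\in uR_v^2$ it has a root $Z\in uR_v$. Hence
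$$\Phi_v(a)=\xi_v+d^2a,\qquad J_v=(d\bmod u)^2\,I$$
satisfy (1) and (2), and moreover
$$\bigl(\Phi_v(a),\zeta(\Phi_v(a))\bigr)\in p_v+t_v^NR_v^3.\tag{3}$$

*Case $v=\infty$.* By (b), there are an open set $U\subset\mathbb A^2_{A_\infty}$ and an open immersion $\psi:U\to Y_{A_\infty}$ sending the origin of the closed fibre to $\bar p$. The map $\phi=X\circ\psi:U\to\mathbb A^2_{A_\infty}$ is étale. So its Jacobian matrix $J$ at that origin lies in $\mathrm{GL}_2(K_\infty)$. For an integer $m$ to be chosen, put
$$\Phi_\infty(a)=\phi(t_\infty^{-m}a),\qquad J_\infty=t_\infty^{-m}J.$$
This makes sense for every $m$, because $t_\infty$ is a unit of $A_\infty$ and $uA_\infty^2\subset U(A_\infty)$. Property (1) holds because $\psi(t_\infty^{-m}a)$ is an $A_\infty$-point lifting $\bar p$. Property (2) is Taylor's formula.

*Step 2: choice of $m$.* There is a divisor $D=\sum n_v[v]$, of degree $m$ minus a constant, with $t_v^{-n_v}O_v^2\subset J_vO_v^2$ for all $v$. By Riemann–Roch we can fix $m$ so large that $H^1(C,\mathcal O(D))=0$. In terms of principal parts, this gives:

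$(*)$ If vectors $e_v\in K_v^2$ are given for all $v$, with $e_v\in O_v^2$ for almost all $v$, then there is $f\in K^2$ with $f\in e_v+J_vO_v^2$ for all $v$.

*Step 3: successive approximation.* We find $\xi\in uK[[u]]^2$ and $a_v\in uR_v^2$ such that
$$\xi=\Phi_v(a_v)\quad\text{for all }v.\tag{4}$$
Modulo $u$, the choice $\xi=0$, $a_v=0$ works. Suppose that (4) holds modulo $u^j$, with $\xi$ polynomial in $u$. Write
$$\Phi_v(a_v)\equiv\xi+u^je_v\pmod{u^{j+1}},\qquad e_v\in K_v^2 .$$
For almost all $v$, both $\xi$ and $\Phi_v(a_v)=a_v$ lie in $R_v^2$, so $e_v\in O_v^2$. By $(*)$ there are $f\in K^2$ and $b_v\in O_v^2$ with $f=e_v+J_vb_v$ for all $v$. Replace $\xi$ by $\xi+u^jf$ and $a_v$ by $a_v+u^jb_v$. By (2), equation (4) now holds modulo $u^{j+1}$. The $u$-adic limits solve (4).

Put $p=(\xi,\zeta(\xi))\in K[[u]]^3$. By (4) and (1), its coordinates lie in $A_v$ for all $v$. They lie in $R_v$ for $v\notin\Sigma\cup\{\infty\}$. Lemma 1 gives $p\in Y(A)$. By (3), the point $p$ lies in the given neighbourhoods once $N$ is large. ∎

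## 3. Proof of the theorem

Let $\Sigma$ be a nonempty finite set of places, and let a nonempty open subset of $S(K_v)$ be given for each $v\in\Sigma$. By the implicit function theorem each of these subsets is Zariski dense. So it contains a point
$$\sigma_v=(x_v,y_v,w_v)\in S^\circ(K_v)\quad\text{with } w_v\ne0 .$$

Fix $N\ge1$, and let $k'$ be any extension field of $k$. Call a triple in $k'((t_v))^3$ *close at $v$* if it lies in $\sigma_v+t_v^Nk'[[t_v]]^3$. Call a triple in $k'(C)^3$ *close* if it is close at every $v\in\Sigma$. Closeness at $v$ is an open condition on $F_v^3$. Since $N$ is arbitrary, it suffices to find a close solution of $w^2=G(x,y)$ in $K^3$.

We first record that close solutions can be specialized.

**Lemma 3.** *Let $k\subset k_0\subset k'$ be fields, and let $E$ be a polynomial in three variables over $k_0(C)$. If $E$ has a close zero over $k'(C)$, then it has one over $k_1(C)$ for some finite extension $k_1/k_0$.*

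*Proof.* Let $O\subset K$ be the ring of functions regular on $\Sigma$. By weak approximation in the field $K$, choose a close triple $\sigma\in K^3$ and an element $\pi\in K$ of order $N$ at each $v\in\Sigma$. Then $\sigma+\pi\tau$ is close exactly when $\tau$ is regular on $\Sigma$. Clearing denominators in $E(\sigma+\pi\tau)$ gives a polynomial $E_1(\tau)$ over $O\otimes_kk_0$.

By hypothesis $E_1$ has a zero $\alpha/\beta$, where $\alpha\in(O\otimes_kk')^3$, $\beta\in O\otimes_kk'$, and $\beta(v)\neq0$ for $v\in\Sigma$. Choose a finitely generated $k_0$-subalgebra $\Lambda\subset k'$ such that $\alpha$ and $\beta$ are defined over $O\otimes_k\Lambda$ and each $\beta(v)$ is a unit of $\Lambda$. Let $k_1$ be the quotient of $\Lambda$ by a maximal ideal. It is finite over $k_0$ by the Nullstellensatz. The identity $\beta^{\deg E_1}E_1(\alpha/\beta)=0$ and the conditions $\beta(v)\ne0$ persist in $O\otimes_kk_1$. ∎

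### Step 1. A close point on a quadratic twist

Since $S^\circ$ is smooth, $G$ and its partial derivatives have no common zero over $\overline K$. So there is an identity
$$H_0G+H_1G_x+H_2G_y=1,\qquad H_i\in K[x,y].\tag{5}$$

Choose $\sigma_0=(x_0,y_0,w_0)\in K^3$ approximating the points $\sigma_v$, with $w_0\neq0$, and put
$$g=G(x_0,y_0),\qquad \varepsilon=g/w_0^2-1 .$$
The function $G/w^2-1$ vanishes at each $\sigma_v$. So if the approximation is good enough, $\sigma_0$ is close and
$$\operatorname{ord}_v\varepsilon>0,\qquad \operatorname{ord}_v(\varepsilon w_v)\ge N\qquad(v\in\Sigma).\tag{6}$$
It follows from (6) that *multiplying the third coordinate of a triple in $F_v^3$ by an element of $1+\varepsilon R_v$ preserves closeness at $v$.*

We make one adjustment. Choose a nonempty finite set $T$ of places, disjoint from $\Sigma$, such that $x_0,y_0,w_0$ and all coefficients of $G,H_0,H_1,H_2$ are regular outside $\Sigma\cup T$. By Riemann–Roch there is $s\in K$ that vanishes on $\Sigma$ and whose set of poles is exactly $T$. Replace $y_0$ by $y_0+s^n$ with $n$ large, and update $g$ and $\varepsilon$.

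This preserves closeness, (6), and regularity outside $\Sigma\cup T$. By (F1), $G(x_0,y)$ is a nonconstant polynomial in $y$, so $g$ acquires a pole of arbitrarily large order at each place of $T$. We may therefore assume that $g\ne0$ and
$$\delta:=1-\frac{w_0^2}{g}=\frac{\varepsilon}{1+\varepsilon}\ \in O_v\qquad\text{for all } v\in\Sigma\cup T.\tag{7}$$

The triple $\sigma_0$ is a close solution, for $\lambda=1$, of
$$(1+\lambda\varepsilon)\,w^2=G(x,y).\tag{$E_\lambda$}$$

### Step 2. From $\lambda=1$ to generic $\lambda$

Put $\lambda=1+u$. Then $h=1+\lambda\varepsilon=(g/w_0^2)(1+u\delta)$ is a unit of $A$. The scheme
$$Y=\{hw^2=G(x,y),\ w\neq0\}\subset\mathbb A^3_A$$
is smooth over $A$, and $\sigma_0$ is a $K$-point of its closed fibre. We check the hypotheses of Lemma 2.

For almost all $v$, the element $h$ is a unit of $R_v=k[[t_v,u]]$, hence a square in $R_v$. Rescaling $w$ then identifies $Y_{A_v}$ with an open subscheme of $S_{A_v}$. So (b) follows from (F2).

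For (a) there are two cases.

- Suppose $\delta\in O_v$. Take
$$p_v=\bigl(x_0,\ y_0,\ w_0(1+u\delta)^{-1/2}\bigr),$$
using the binomial series in $R_v$. This case includes every $v\in\Sigma$. For those places $\delta\in\varepsilon O_v$, so $p_v$ is close at $v$.

- Suppose $\delta\notin O_v$. By (7), $v\notin\Sigma\cup T$. So $w_0$ is regular at $v$, and $g$ must vanish at $v$. By (5), one of $G_x(x_0,y_0)$ and $G_y(x_0,y_0)$ is a unit of $O_v$. Hensel's lemma in the corresponding variable gives $(x,y)\in(x_0,y_0)+uR_v^2$ with
$$G(x,y)=g+u(g-w_0^2)=hw_0^2 .$$
Take $p_v=(x,y,w_0)$.

Lemma 2 gives a close solution of $(E_{1+u})$ over $F=k((u))(C)$.

Now regard $\lambda$ as an indeterminate, and embed $k(\lambda)$ in $k((u))$ by $\lambda\mapsto1+u$. By Lemma 3, the equation $(E_\lambda)$ has a close solution over $k_1(C)$ for some finite extension $k_1$ of $k(\lambda)$.

### Step 3. From generic $\lambda$ to $\lambda=0$

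Complete $k_1$ at a place above $\lambda=0$. This gives a new $k$-embedding $k_1\hookrightarrow k((u))$, with $\lambda\mapsto u^\ell$ for some $\ell\ge1$. Extending the field of constants preserves closeness. So we obtain a close triple $(x,y,w)\in F^3$ with
$$(1+u^\ell\varepsilon)\,w^2=G(x,y).$$

Let $r=(1+u^\ell\varepsilon)^{1/2}\in K[[u]]$ be given by the binomial series. Then
$$q=(x,y,rw)\in S^\circ\bigl(K((u))\bigr).$$
Since $S$ is projective, $q$ extends to a point of $S(K[[u]])$. Let $\bar q\in S(K)$ be its reduction modulo $u$. This point need not be close, or even lie in $S^\circ$.

Let $v\in\Sigma$. Since $\varepsilon\in O_v$, we have $r\in1+\varepsilon R_v$. Hence the coordinates of $q$, viewed in $K_v((u))$, lie in the subfield $F_v$, and they form a triple that is close at $v$. By projectivity again, this $F_v$-point extends to a point $q_v\in S(A_v)$. The two extensions of $q$ agree in $S(K_v[[u]])$, because they agree over $K_v((u))$. Therefore $q_v$ lifts $\bar q$.

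For $v\notin\Sigma$, let $q_v$ be the constant lift of $\bar q$ given by $K\subset A_v$.

Apply Lemma 2 to $S_A$, the point $\bar q$ and the lifts $q_v$. Hypothesis (b) holds by (F2). For $v\in\Sigma$, take $\Omega_v$ to be the set of points of $S^\circ(F_v)$ that are close at $v$. We obtain a close solution of $w^2=G(x,y)$ over $F=k((u))(C)$.

Finally, apply Lemma 3 with $k_0=k$. Since $k$ is algebraically closed, it gives a close solution over $K$. This proves the theorem. ∎
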